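\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Risk}{\mathsf{Err}}
\newcommand{\betal}{\underline{\beta}^*}
\newcommand{\betau}{\overline{\beta}^*}
\newcommand{\idj}{\beta^*_{\rm IDJ}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}

\title{Detection Boundaries and the Price of Adaptation\\ for Arbitrary Sparse Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing formulas for the detection boundary of a general sparse mixture need regularity conditions on the likelihood ratio and cover only the very sparse regime. We give a formula that holds for all null and non-null distributions and at every sparsity level. In the Gaussian convolution model we show that higher criticism attains this boundary for every sequence of signal distributions, including in the moderately sparse regime left open by Cai and Wu. We then determine, up to constants, the cost of not knowing the signal distribution, in every fixed dimension $d$ and for every sparsity index $\beta\in[0,1)$. The oracle test succeeds once $nH^2\to\infty$, where $H$ is the Hellinger distance to the null. On the real line, the best adaptive test needs $nH^2$ of order $(\log n)^{1/4}$, $(\log\log n)^{1/2}$ or $1$, according as $\beta$ is below, at or above $3/4$. Below $3/4$, higher criticism needs order $\log n\log\log n$.
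\end{abstract}

\section{Introduction}

In genomics, astronomy and disease surveillance, one often has to decide whether a small unknown fraction of a large sample carries a signal. The standard model is the test of
\begin{equation}\label{eq:HT}
H_0^{(n)}: Y_i\overset{\rm i.i.d.}{\sim}Q_n
\quad\text{versus}\quad
H_1^{(n)}: Y_i\overset{\rm i.i.d.}{\sim}(1-\epsilon_n)Q_n+\epsilon_nG_n,\qquad i=1,\dots,n,
\end{equation}
with $\epsilon_n=n^{-\beta}$. The \emph{detection boundary} is the value of $\beta$ at which reliable testing ceases to be possible. The ranges $\beta>\frac12$ and $\beta\le\frac12$ are called very sparse and moderately sparse.

\subsection{Detection of sparse mixtures}

For $Q_n=\mathcal N(0,1)$ and $G_n=\mathcal N(\sqrt{2r\log n},1)$, Ingster \cite{Ingster97} and Donoho and Jin \cite{DJ} found the boundary
\[
\idj(r)=\begin{cases}\frac12+r& r\le\frac14\\ 1-(1-\sqrt r)_+^2& r>\frac14,\end{cases}
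\]
and \cite{DJ} showed that the higher criticism test attains it without knowing $(\beta,r)$. Cai, Jeng and Jin \cite{CJJ} treated unequal variances, and also the moderately sparse regime of that model.

The general problem was taken up by Cai and Wu \cite{CW}. Their main theorem, for a standard normal null, assumes that $\log\frac{\diff G_n}{\diff Q_n}(u\sqrt{2\log n})/\log n$ converges uniformly in $u$ to a function $\alpha(u)$ that is positive on a set of positive measure. The boundary is then
\begin{equation}\label{eq:CW}
\beta^*=\frac12+0\vee\mathop{\rm ess\,sup}_u\Big\{\alpha(u)-u^2+\frac{u^2\wedge1}2\Big\},
\end{equation}
and higher criticism attains it. They gave a similar formula for other nulls on the line. They asked whether higher criticism is optimal in the moderately sparse regime, and whether symmetrizing an arbitrary $G_n$ can move a very sparse boundary.

Later work relaxed the hypotheses. Ditzhaus \cite{Ditzhaus} weakened the uniform convergence, extended the adaptivity to other nulls and tests, and covered moderately sparse exponential families. Li and Fithian \cite{LF} worked with Gaussian location mixtures whose tail exponents converge. Kotekal \cite{Kotekal} allowed general sample spaces, under a large deviation principle and a moment condition for the likelihood ratio; the optimal test there uses knowledge of $G_n$. In all of these the general boundary formula needs a regularity condition and concerns $\beta>\frac12$.

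\subsection{Arbitrary mixtures and the price of adaptation}

We first remove the regularity conditions and the restriction on $\beta$. Theorem~\ref{thm:main} gives the boundary for every sequence $(Q_n,G_n)$. It becomes explicit in the \emph{convolution model}, where $Q_n=\mathcal N(0,I_d)$ and $G_n=P_n*Q_n$ (Corollary~\ref{cor:conv}). For $d=1$, higher criticism attains it for every sequence $P_n$ (Theorem~\ref{thm:HC}).

The boundary ignores factors $n^{o(1)}$, so it cannot show how much an adaptive test loses to the likelihood ratio test. Our second and main contribution, Theorem~\ref{thm:price}, finds this loss up to constants in the convolution model, for all $d$ and $\beta$. For a single unknown amplitude, adaptation at this finer scale was studied by Ingster \cite{Ingster01} and by Porter and Stewart \cite{PS}, who showed that higher criticism is less sensitive than the parametric generalized likelihood ratio test. For arbitrary signal distributions, the closest work is by Jiang and Zhang \cite{JZ16,JZ19}. They proved that the nonparametric likelihood ratio test has power under Hellinger separation. Under support conditions, they also placed the null growth of its statistic between $\sqrt{\log n}$ and $\log n$. The optimal separation on the line turns out to be $nH^2\asymp(\log n)^{1/4}$, which is smaller than either.

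\subsection{Organization}

Section~\ref{sec:FL} defines the fundamental limits and Section~\ref{sec:main} states the main results. Section~\ref{sec:HC} treats higher criticism. Examples and discussion are in Sections~\ref{sec:ex} and~\ref{sec:disc}. Section~\ref{sec:pf} and the appendix contain the proofs.

\subsection{Notations}

We write $\Phi$ and $\varphi$ for the standard Gaussian measure and density on $\reals^d$, and $\varphi(s)$ for the value of $\varphi$ at radius $s$. The univariate upper tail is $\bar\Phi$. For a probability measure $\pi$ on $\reals^d$, let $F_\pi=\pi*\Phi$. Total variation is $\TV$, and $H^2(F,Q)=\int(\sqrt{\diff F}-\sqrt{\diff Q})^2$. We put $\hat x=x/|x|$, $\log_nx=\log x/\log n$, and
\[
R=\sqrt{2\log n},\qquad D=R^{d-1},\qquad \lambda=1+\log D,\qquad \psi(t)=t\wedge t^2 .
\]
The dimension $d$ is fixed. The relations $\lesssim$ and $\asymp$ hold for all large $n$, with constants that do not depend on $n$ or on the alternative.

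\section{Fundamental limits and characterization}\label{sec:FL}

\subsection{Fundamental limits of detection}

Let $V_n(\beta)$ be the total variation distance between the two laws of the sample in \eqref{eq:HT}. The smallest sum of Type-I and Type-II errors is $1-V_n(\beta)$. Following \cite{CW}, let
\[
\betal=\sup\{\beta\ge0:V_n(\beta)\to1\},\qquad \betau=\inf\{\beta\ge0:V_n(\beta)\to0\},
\]
with $\sup\emptyset=0$, and write $\beta^*$ when the two agree. Recall that $\TV(F_n^n,Q_n^n)$ tends to $1$ if and only if $nH^2(F_n,Q_n)\to\infty$, and to $0$ if and only if $nH^2(F_n,Q_n)\to0$.

To measure adaptation in the convolution model, let
\[
\Risk_n(T;\beta,\rho)=\Phi^n(T\text{ rejects})+\sup\big\{F_\pi^n(T\text{ accepts}):\ \pi(\{0\})\ge1-n^{-\beta},\ nH^2(F_\pi,\Phi)\ge\rho\big\}.
\]
The supremum is over all $\pi=(1-\epsilon)\delta_0+\epsilon P$ with $\epsilon\le n^{-\beta}$ that meet the separation condition. For $\beta=0$ there is no other restriction on $\pi$. A test that knows $\pi$ has small error once $\rho$ is a large constant. The smallest $\rho$ at which a single test has small error is therefore the price of adaptation.

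\subsection{Characterization by a single event}

For probability measures $F$ and $Q$ on the same space, define
\begin{equation}\label{eq:Delta}
\Delta(F,Q)=\sup_A\frac{n\,|F(A)-Q(A)|}{\sqrt{nQ(A)+1}},
\end{equation}
where $A$ ranges over measurable sets. It is linear in the non-null proportion:
\begin{equation}\label{eq:lin}
\Delta((1-\epsilon)Q+\epsilon G,Q)=\epsilon\,\Delta(G,Q).
\end{equation}

\begin{lemma}\label{lmm:H}
With $\Delta=\Delta(F,Q)$, we have
$\dfrac{\Delta^2}{4+2\Delta}\le nH^2(F,Q)\le3\Delta+4\Delta^2(1+\log n)$.
\end{lemma}

The lemma is proved in Appendix~\ref{app}. It is a variant of the known fact that one threshold on the likelihood ratio preserves the squared Hellinger distance up to a logarithmic factor; see Pensia, Jog and Loh \cite{PJL} and Bhatt et al.\ \cite{BNOP}.

\section{Main results}\label{sec:main}

\subsection{Characterization of the boundary}

\begin{theorem}\label{thm:main}
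Let $Q_n$ and $G_n$ be arbitrary distributions on an arbitrary measurable space, and let $\Delta_n=\Delta(G_n,Q_n)$. Then
\begin{equation}\label{eq:main}
\betal=\Big(\liminf_{n\to\infty}\log_n\Delta_n\Big)_+,\qquad \betau=\Big(\limsup_{n\to\infty}\log_n\Delta_n\Big)_+ .
\end{equation}
Moreover, for any sequence $\epsilon_n\in[0,1]$, the optimal sum of errors in \eqref{eq:HT} tends to $0$ if $\epsilon_n\Delta_n\to\infty$, and to $1$ if $\epsilon_n\Delta_n\sqrt{\log n}\to0$.
\end{theorem}

To see the connection with \eqref{eq:CW}, take a set $A$ with $Q_n(A)=n^{-u^2}$ on which the likelihood ratio is $n^{\alpha(u)}\gg1$. The ratio in \eqref{eq:Delta} then has exponent $\frac12+\alpha(u)-u^2+\frac{u^2\wedge1}2$.

In the convolution model the boundary can be read off from the signal distribution. For $X\sim P$ put
\[
M(P)=\E\big[|X|^2\wedge1\big]+\big|\E[X\ind_{|X|\le1}]\big| .
\]

\begin{coro}\label{cor:conv}
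Let $Q_n=\Phi$ and $G_n=P_n*\Phi$, where $P_n$ is any distribution on $\reals^d$. Then $\betal=\liminf\beta_n$ and $\betau=\limsup\beta_n$, where
\[
\beta_n=0\vee\Big(\frac12+\log_nM(P_n)\Big)\vee\sup_{t\ge1}\Big\{\idj\Big(\frac{t^2}{2\log n}\Big)+\log_nP_n(|X|>t)\Big\}.
\]
\end{coro}

The next corollary answers the symmetrization question of \cite[Section 6.1]{CW}.

\begin{coro}\label{cor:sym}
If $Q_n$ is symmetric about the origin, then replacing $G_n$ by its symmetrization changes neither $\betal\vee\frac12$ nor $\betau\vee\frac12$.
\end{coro}

\subsection{The price of adaptation}

Define
\[
\rho_n(\beta)=\begin{cases}
(\log n)^{d/4}&0\le\beta<\frac34\\[2pt]
(\log n)^{(d-1)/4}\sqrt{\log\log n}&\beta=\frac34\\[2pt]
1&\frac34<\beta<1,\ d=1\\[2pt]
\Big(\dfrac{(\log n)^{(d-1)/2}}{\log\log n}\Big)^{\sqrt{1-\beta}}&\frac34<\beta<1,\ d\ge2 .
\end{cases}
\]

\begin{theorem}\label{thm:price}
Fix $d\ge1$ and $\alpha\in(0,1)$.
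\begin{enumerate}
\item There are tests $T_n$, depending only on $d$ and $\alpha$, such that for every $\beta\in[0,1)$ and some $C=C(d,\alpha,\beta)$,
\[
\limsup_{n\to\infty}\Risk_n(T_n;\beta,C\rho_n(\beta))\le\alpha .
\]
\item For every $\beta\in[0,1)$ there is $c=c(d,\alpha,\beta)>0$ such that
\[
\liminf_{n\to\infty}\inf_T\Risk_n(T;\beta,c\rho_n(\beta))\ge1-\alpha .
\]
\end{enumerate}
\end{theorem}

The lower bound applies to tests that know $\beta$, while the upper bound is attained without knowing it. For $\beta\ge1$ there is nothing to study, since $nH^2\le2$.

\begin{remark}
The three regimes can be understood as follows. A signal at $\mu$ with $|\mu|<R/2$ is seen mainly in a region of unit size around $2\mu$. There are about $R^d$ such regions. As in Gaussian testing against a positive orthant \cite{WWG}, the price is the square root of their number. At $\beta=\frac34$, only about $D\log R$ regions near the sphere of radius $R$ can carry a signal. For $\beta>\frac34$, about $D$ regions remain, and their likelihood ratios have tails too heavy for the square-root rule.
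\end{remark}

\section{Adaptive optimality of higher criticism tests}\label{sec:HC}

Let $Q_n$ be a continuous distribution on $\reals$. We identify distributions with their distribution functions, and write $\mathbb F_n$ for the empirical one. For a fixed $\delta>0$, the higher criticism test $T_n^{\HC}$ rejects when
\[
\HC_n=\sup_t\frac{\sqrt n\,|\mathbb F_n(t)-Q_n(t)|}{\sqrt{Q_n(t)(1-Q_n(t))}}>\sqrt{2(1+\delta)\log\log n},
\]
with $0/0=0$. Under the null, $\HC_n/\sqrt{2\log\log n}\to1$ in probability \cite{Jaeschke}, so the Type-I error vanishes. Define $\Delta^\circ(F,Q)$ as in \eqref{eq:Delta}, but with $A$ restricted to the half-lines $(-\infty,t]$ and $(t,\infty)$. It also satisfies \eqref{eq:lin}.

\begin{theorem}\label{thm:HC}
Let $G_n$ be arbitrary, and let $\Delta_n^\circ=\Delta^\circ(G_n,Q_n)$.
\begin{enumerate}
\item The power of $T_n^{\HC}$ tends to $1$ if $\epsilon_n\Delta_n^\circ/\sqrt{\log\log n}\to\infty$, and to $0$ if $\epsilon_n\Delta_n^\circ\to0$. Thus the boundaries of this test are given by \eqref{eq:main} with $\Delta_n^\circ$ in place of $\Delta_n$.
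\item Suppose that $Q_n=\Phi$ and $G_n=P_n*\Phi$ with $P_n$ arbitrary, or that $G_n$ has a monotone density with respect to $Q_n$. Then $\Delta_n\lesssim\Delta_n^\circ$. Hence both errors of $T_n^{\HC}$ vanish for every $0\le\beta<\betal$.
\end{enumerate}
\end{theorem}

Part 2 answers the question of \cite[Section 6.2]{CW} on the moderately sparse regime for all convolution models. Some restriction on the model is needed, because higher criticism can miss the boundary when the noise has polynomial tails \cite{AY}. Part 1 says exactly when this happens. A sufficient condition for full power close to the one in part 1 appears in \cite{Ditzhaus}.

On the scale of Theorem~\ref{thm:price}, higher criticism is not optimal.

\begin{theorem}\label{thm:HCprice}
Let $d=1$ and $0\le\beta<\frac34$. There are constants $C,c>0$ such that
\[
\Risk_n(T_n^{\HC};\beta,C\log n\log\log n)\to0,\qquad \Risk_n(T_n^{\HC};\beta,c\log n\log\log n)\to1 .
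\]
\end{theorem}

\section{Examples}\label{sec:ex}

We apply Corollary~\ref{cor:conv} with $d=1$. In each case higher criticism attains the boundary, by Theorem~\ref{thm:HC}.

\subsection{Point masses}
For $P_n=\delta_{\sqrt{2r\log n}}$, the last term in $\beta_n$ gives $\idj(r)$. For $P_n=\delta_{n^{-r}}$, the middle term gives $(\frac12-r)_+$, and for its symmetrization it gives $(\frac12-2r)_+$. These known boundaries thus follow from one formula.

\subsection{Heavy-tailed signals}
Let $P_n$ be the law of $n^{-r}X$, where $r>0$ and $X$ is symmetric with $\Prob(|X|>t)\asymp t^{-k}$ as $t\to\infty$. Then $M(P_n)=n^{-r(k\wedge2)+o(1)}$, and the supremum in $\beta_n$ tends to $1-kr$. Hence
\[
\beta^*=\max\{0,\ \tfrac12-2r,\ 1-kr\}.
\]
The value $1-kr$ was found in \cite{LF} in the very sparse range $kr<\frac12$. For $k>4$ there is a second phase, $\frac1{2(k-2)}<r<\frac14$, in which the variance of the signal sets the boundary.

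\section{Discussions}\label{sec:disc}

Theorems~\ref{thm:price} and~\ref{thm:HCprice} are sharp in order only; we do not identify the constants. The test in Theorem~\ref{thm:price} was designed for the proof, and its advantage over higher criticism is asymptotic. It would be useful to know the exact price paid by the nonparametric likelihood ratio test of \cite{JZ16}. Growing dimension and non-Gaussian noise are also outside the scope of Theorem~\ref{thm:price}.

\section{Proofs}\label{sec:pf}

\subsection{Auxiliary results}

We use the following elementary inequalities, valid for $s,t\ge0$, $y\ge1$ and $h\ge-1$:
\begin{gather*}
\psi(s)+\psi(t)\le\psi(s+t)\le4\psi(s)+4\psi(t),\qquad \psi(yt)\le y^2\psi(t),\\
(\sqrt2-1)^2\psi(t)\le(\sqrt{1+t}-1)^2,\qquad(\sqrt{1+h}-1)^2\le\psi(|h|).
\end{gather*}
Given a mixing distribution $\pi$, write
\begin{equation}\label{eq:dec}
\frac{\diff F_\pi}{\diff\Phi}=1+r+u,\qquad u(x)=\int_{|\mu|>1}e^{\mu\cdot x-|\mu|^2/2}\,\pi(\diff\mu).
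\end{equation}
Note that $u\ge0$ and $1+r\ge0$. Let $\|\cdot\|$ be the norm of $L^2(\Phi)$, and let $\eta(x)=e^{-|x|^2/2}(1,x)\in\reals^{d+1}$.

\begin{lemma}\label{lmm:dec}
\begin{enumerate}
\item $|r(x)|\le2M(\pi)e^{|x|}$. In particular, $\|r\|\lesssim M(\pi)$.
\item $M(\pi)\asymp|\int\eta\,\diff(F_\pi-\Phi)|$.
\item Let $S$ have positive volume, be symmetric about $y$, and lie within distance $1$ of $y$. Then $u(y)$ is at most the average of $u$ over $S$. For $g=u\sqrt\varphi$, the value $g(y)$ is at most twice the average of $g$ over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $r(x)=\int_{|\mu|\le1}(e^{\mu\cdot x-|\mu|^2/2}-1)\,\diff\pi-\pi(|\mu|>1)$. For $|\mu|\le1$, the integrand differs from $\mu\cdot x$ by at most $\frac32|\mu|^2e^{|x|}$.

2. Gaussian integration gives
\[
2^{d/2}\int\eta\,\diff(F_\pi-\Phi)=\int\big(e^{-|\mu|^2/4}-1,\ \tfrac12\mu e^{-|\mu|^2/4}\big)\,\diff\pi .
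\]
The first coordinate has absolute value of order $a=\int(|\mu|^2\wedge1)\,\diff\pi$. The others equal $\frac12\int_{|\mu|\le1}\mu\,\diff\pi+O(a)$.

3. By Cauchy--Schwarz, $u(y)^2\le u(y+h)u(y-h)$. Hence $g(y)^2\le e^{|h|^2/2}g(y+h)g(y-h)$. Apply the arithmetic-geometric mean inequality and average over $h\in S-y$.
\end{proof}

Put $p(x)=n\varphi(x)/R$, and let $R(t)$ be the radius at which $p=t$. Thus
\[
R(t)^2=R^2-2\log\big((2\pi)^{d/2}Rt\big),
\]
and $R(t)=R+O(R^{-1}\log R)$ for $R^{-4d}\le t\le1$. Also $R-1\le R(1)\le R(1/\lambda)\le R-2/R$ for large $n$. Let $\sigma$ denote surface measure on spheres (counting measure if $d=1$). For a cone $\Gamma$, polar coordinates give
\begin{equation}\label{eq:cone}
n\Phi(\Gamma\cap\{p\le t\})\asymp t\,\sigma(\Gamma\cap\{|x|=R\}),\qquad R^{-d}\le t\le1 .
\end{equation}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
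By \eqref{eq:lin} and Lemma~\ref{lmm:H}, $nH^2\to\infty$ if $\epsilon_n\Delta_n\to\infty$, and $nH^2\to0$ if $\epsilon_n\Delta_n\sqrt{\log n}\to0$. This is the second assertion. It holds along subsequences too, and taking $\epsilon_n=n^{-\beta}$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
Let $b(t)=\idj(t^2/R^2)$ and $B_n=\sup_{t\ge1}n^{b(t)}P_n(|X|>t)$. It suffices to show that $\Delta_n$ and $\sqrt nM(P_n)+B_n$ agree up to a factor $n^{o(1)}$. We use \eqref{eq:dec} with $\pi=P_n$.

\emph{Upper bound.} For all $\mu$ and $A$,
\begin{equation}\label{eq:atom}
nF_{\delta_\mu}(A)\le2n^{b(|\mu|)}\sqrt{n\Phi(A)+1}.
\end{equation}
This is trivial for $|\mu|\ge R$. For $|\mu|\le R/2$ it follows from the Cauchy--Schwarz bound $F_{\delta_\mu}(A)\le e^{|\mu|^2/2}\sqrt{\Phi(A)}$. In the remaining range, split $A$ at the hyperplane $\hat\mu\cdot x=R$ to get
\[
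F_{\delta_\mu}(A)\le\bar\Phi(R-|\mu|)+\sqrt{\Phi(A)e^{|\mu|^2}\bar\Phi(2|\mu|-R)}\le e^{-(R-|\mu|)^2/2}\big(1+\sqrt{n\Phi(A)}\big).
\]
Integrating \eqref{eq:atom} gives $\Delta_n\le\sqrt n\|r\|+2\E[n^{b(|X|)}\ind_{|X|>1}]$. The function $b$ is nondecreasing, $R^{-1}$-Lipschitz, and constant beyond $R$. Splitting at integer values of $|X|$ bounds the expectation by $\lceil R\rceil e^{R/2}B_n=n^{o(1)}B_n$. Finally, $\|r\|\lesssim M(P_n)$.

\emph{Lower bound.} By Lemma~\ref{lmm:dec}, $\sqrt nM(P_n)\lesssim\sqrt n\,\TV(G_n,\Phi)\lesssim\Delta_n$. For $t\ge1$ let $s=2t\wedge R$ and $A=\{|x|>s\}$. Then
\[
\int_Au\,\diff\Phi\ge P_n(|X|>t)\bar\Phi(s-t)\gtrsim P_n(|X|>t)R^{-1}e^{-(s-t)_+^2/2},\qquad n\Phi(A)+1\lesssim R^dne^{-s^2/2}.
\]
Hence $n^{b(t)}P_n(|X|>t)\lesssim R^{1+d/2}(\Delta_n+\sqrt n\|r\|)\lesssim R^{1+d/2}\Delta_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $\tilde G_n$ be the symmetrization. The triangle inequality gives $\Delta(\tilde G_n,Q_n)\le\Delta_n$. Since $0\le G_n\le2\tilde G_n$, we have $|G_n(A)-Q_n(A)|\le2|\tilde G_n(A)-Q_n(A)|+Q_n(A)$. Thus $\Delta_n\le2\Delta(\tilde G_n,Q_n)+\sqrt n$, and Theorem~\ref{thm:main} applies.
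\end{proof}

\subsection{Proof of Theorem~\ref{thm:price}: upper bound}

The test $T_n$ rejects if any of the component tests below does. There are at most seven, and none depends on $\beta$. We fix their tuning constants, a large $C_0$ and a small $\tau\le1$, so that each has Type-I error at most $\alpha/14$ for large $n$.

Let $\rho=\rho_n(\beta)$, and let $\pi$ satisfy $\pi(\{0\})\ge1-n^{-\beta}$ and $nH^2(F_\pi,\Phi)\ge C\rho$. We show that, if $C$ is large, some component has Type-II error at most $\alpha/2$. The phrase ``we may assume'' means that otherwise the component just described already has this property. Implicit constants may depend on $d,\alpha,\beta$, but not on $C$.

\paragraph{Step 1: removing small signals.}
The \emph{moment test} rejects if $|\sum_i\eta(Y_i)-n\int\eta\,\diff\Phi|>C_0\sqrt n$. The function $\eta$ is bounded. By Chebyshev's inequality and Lemma~\ref{lmm:dec}.2, we may assume that $nM(\pi)^2\lesssim1$. By Lemma~\ref{lmm:dec}.1,
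\begin{equation}\label{eq:r}
n\|r\|^2\lesssim1,\qquad |r(x)|\le1\quad\text{for }|x|\le R .
\end{equation}
Since $H^2\le\int\psi(|r+u|)\,\diff\Phi\le4\|r\|^2+4\int\psi(u)\,\diff\Phi$, it follows for large $C$ that
\begin{equation}\label{eq:u}
n\int\psi(u)\,\diff\Phi\gtrsim C\rho .
\end{equation}

For $\beta\ge\frac34$ we will also split $u$ along rays. Given $\nu>0$, write $u=u_<+u_>$, where $u_<(x)$ is the part of the integral \eqref{eq:dec} over $\{\mu\cdot\hat x\le\nu\}$. For each unit vector $\be$,
\begin{equation}\label{eq:steep}
s\mapsto e^{-\nu s}u_>(s\be)\ \text{ is nondecreasing},
\end{equation}
and
\begin{equation}\label{eq:flat}
u_<(s\be)\le\bar u(s):=n^{-\beta}\max_{0\le y\le\nu}e^{ys-y^2/2}.
\end{equation}
The function $\bar u(s)^2\varphi(s)$ increases on $[0,2\nu]$ and decreases afterwards. Its maximum is at most $n^{-2\beta}e^{\nu^2}$.

\paragraph{Step 2: a quadratic test.}
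Let $B$ be the ball of radius $R(1)$, so that $n\Phi(B^c)\asymp D$ by \eqref{eq:cone}. The \emph{tail test} rejects if the number of observations outside $B$ exceeds $n\Phi(B^c)+C_0\sqrt D$. Put $m=n\int_{B^c}u\,\diff\Phi$. By \eqref{eq:r} and Cauchy--Schwarz, the count has mean $n\Phi(B^c)+m+O(\sqrt D)$ and variance $O(D+m)$. So we may assume that $m\lesssim\sqrt D$. If $\beta\le\frac34$, then $\sqrt D\lesssim\rho$, and \eqref{eq:u} gives, with $g=u\sqrt\varphi$,
\begin{equation}\label{eq:g}
n\int_Bg^2\,\diff x\gtrsim C\rho .
\end{equation}

Let $\omega(x)=1\wedge(R(1)+R^{-1}-|x|)$. A \emph{cell} $I$ is a nonempty intersection of a unit lattice cube with a layer $\{2^{-k-1}<\omega\le2^{-k}\}$, where $0\le k\le\log_2(2R)$. Put $\omega_I=2^{-k}$. The cells are disjoint, lie in $\{|x|\le R\}$, and have volume $O(\omega_I)$. Let $\mathcal I_1$ be the family of all cells, and $\mathcal I_2$ the family of those meeting $\{|x|\ge R-3\}$. Then
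\begin{equation}\label{eq:count}
|\mathcal I_1|\lesssim R^d,\qquad|\mathcal I_2|\lesssim D\log R .
\end{equation}
Define
\[
f_I=\frac{\ind_I}{\sqrt{\omega_I\varphi}},\qquad\theta_I=\sqrt n\int f_Iu\,\diff\Phi=\sqrt{\frac n{\omega_I}}\int_Ig\,\diff x\ge0 .
\]
We have $\int f_I^2\,\diff\Phi\lesssim1$. Also $\sup f_I\lesssim\sqrt n$, because $n\varphi\gtrsim R$ on $I$ and $\omega_I\gtrsim1/R$. With \eqref{eq:r}, this gives
\begin{equation}\label{eq:second}
\int f_I^2\,\diff F_\pi\lesssim1+\theta_I .
\end{equation}

For $\mathcal I\in\{\mathcal I_1,\mathcal I_2\}$, let $\xi(x)=(f_I(x)-\int f_I\,\diff\Phi)_{I\in\mathcal I}$ and $\theta=(\theta_I)_{I\in\mathcal I}$. The \emph{quadratic test} on $\mathcal I$ rejects if
\[
U=\frac1{n-1}\sum_{i\ne j}\xi(Y_i)\cdot\xi(Y_j)>C_0\sqrt{|\mathcal I|}.
\]
This is a chi-square type statistic in the manner of \cite{IS}. Let $\bar\xi$ and $\Sigma$ be the mean and covariance of $\xi(Y_1)$. Hoeffding's decomposition gives
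\[
\E U=n|\bar\xi|^2,\qquad\var\,U\le4\,{\rm tr}\,\Sigma^2+4n\,\bar\xi^\top\Sigma\bar\xi .
\]
The cells are disjoint, so $|\sqrt n\,\bar\xi-\theta|\lesssim\sqrt n\|r\|\lesssim1$. For the same reason, $\Sigma$ is dominated by the diagonal matrix with entries \eqref{eq:second}. Therefore
\[
\sqrt{\E U}=|\theta|+O(1),\qquad\var\,U\lesssim|\mathcal I|+1+|\theta|^3 .
\]
Under the null, $\E U=0$ and $\var\,U\lesssim|\mathcal I|$. By Chebyshev's inequality the level is controlled, and we may assume that
\begin{equation}\label{eq:theta}
\sum_{I\in\mathcal I_k}\theta_I^2\lesssim\sqrt{|\mathcal I_k|},\qquad k=1,2 .
\end{equation}

Next we show that the cells capture the $L^2$ norm of $g$. For $y\in B$ we have $R^{-1}\le\omega(y)\le1$. Let
\[
S_y=\{y+h:\ |h|\le\tfrac1{10},\ |h\cdot y|\le\tfrac1{10}R\,\omega(y)\}.
\]
This set has volume of order $\omega(y)$. Every $x\in S_y$ satisfies $\big||x|-|y|\big|\le\omega(y)/2$. Indeed, if $|y|<R/2$ then $\omega(y)=1$, and otherwise
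\begin{equation}\label{eq:thin}
\big||x|-|y|\big|\le\frac{2|h\cdot y|+|h|^2}{|y|}\le\frac{2\omega(y)}5+\frac1{50R}.
\end{equation}
So $S_y$ is covered by $O(1)$ cells, all with $\omega_I\asymp\omega(y)$. Moreover, the points $y$ for which $S_y$ meets a given cell $I$ form a set of volume $O(\omega_I)$. By Lemma~\ref{lmm:dec}.3,
\[
ng(y)^2\lesssim\sum_{I:\,I\cap S_y\ne\emptyset}\theta_I^2/\omega_I .
\]
Integrating over $y$ and using \eqref{eq:count} and \eqref{eq:theta}, we obtain
\begin{equation}\label{eq:capture}
n\int_Bg^2\,\diff x\lesssim R^{d/2},\qquad n\int_{B\cap\{|y|\ge R-2\}}g^2\,\diff x\lesssim\sqrt{D\log R}.
\end{equation}

\paragraph{Step 3: the case $\beta\le\frac34$.}
If $\beta<\frac34$, then $\rho\asymp R^{d/2}$, and the first bound in \eqref{eq:capture} contradicts \eqref{eq:g} for large $C$.

If $\beta=\frac34$, take $\nu=(R-1)/2$. By \eqref{eq:flat}, $nu_<^2\varphi\lesssim e^{-R/2}$, so $n\int_Bu_<^2\,\diff\Phi=o(1)$. By \eqref{eq:steep}, the function $u_>(s\be)^2\varphi(s)s^{d-1}$ has logarithmic derivative at least $R-1-s$ wherever it is positive. So its integral over $[0,R-2]$ is at most its value at $R-2$, which is at most its integral over $[R-2,R-1]$. The second bound in \eqref{eq:capture} now gives $n\int_Bg^2\lesssim\sqrt{D\log R}\asymp\rho$. This again contradicts \eqref{eq:g} for large $C$.

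\paragraph{Step 4: reduction to cones for $\beta>\frac34$.}
Let $\kappa=\sqrt{1-\beta}\in(0,\frac12)$, so that $\rho\asymp(D/\lambda)^\kappa$ for every $d$. Put
\[
R_0=R(1/\lambda),\qquad \mathcal O=\{|x|\ge R_0\},\qquad\nu=(1-\kappa)R-\frac{(d+1)\log R}{\kappa R}.
\]
Then $2\nu-R\asymp R$ and $n\varphi(R_0)=R/\lambda$. For $s\le R$,
\[
\bar u(s)\le\bar u(R)=n^{1-\beta}e^{-(R-\nu)^2/2}\le R^{-d-1}.
\]
On $[0,R_0]$ the function $\bar u^2\varphi$ increases. On $[R_0,\infty)$ the function $\bar u\varphi$ is proportional to $e^{-(s-\nu)^2/2}$. Hence
\begin{equation}\label{eq:negl}
n\int\psi(u_<)\,\diff\Phi\lesssim R^d\,n\bar u(R_0)^2\varphi(R_0)+R^{d-2}\,n\bar u(R_0)\varphi(R_0)=o(1).
\end{equation}

Take a maximal $1$-separated subset of the sphere of radius $R$, and let $\Gamma_1,\dots,\Gamma_J$ be the cones over its Voronoi cells. Then $J\asymp D$, and each Voronoi cell has diameter at most $2$ and surface measure of order $1$. Define
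\[
m_j(t)=n\int_{\Gamma_j\cap\{p\le t\}}u_>\,\diff\Phi,\qquad m_j=m_j(1/\lambda).
\]
Note that $nF_\pi(\Gamma_j\cap\{p\le t\})\ge m_j(t)$. We claim that
\begin{align}
\sum_jm_j+\lambda\sum_jm_j^2&\gtrsim C(D/\lambda)^\kappa,\label{eq:msum}\\
m_j(t)&\gtrsim(\lambda t)^\kappa m_j\qquad\text{for }\tau/D\le t\le1/\lambda .\label{eq:growth}
\end{align}

To prove \eqref{eq:msum}, note that $n\int_{\mathcal O}\psi(u_>)\,\diff\Phi\le\sum_jm_j$. By \eqref{eq:steep} and the bound $\varphi(s)\le\varphi(R_0)e^{R_0(R_0-s)}$,
\begin{equation}\label{eq:sphere}
n\int_{\mathcal O^c}u_>^2\,\diff\Phi\le\frac{n\varphi(R_0)}{2\nu-R_0}\int_{|y|=R_0}u_>^2\,\diff\sigma\lesssim\frac1\lambda\int_{|y|=R_0}u_>^2\,\diff\sigma .
\end{equation}
For $|y|=R_0$, let $y'=(R_0+R^{-1})\hat y$ and $S=\{y'+h:|h|\le\frac1{10},\ |h\cdot y'|\le\frac1{10}\}$. As in \eqref{eq:thin}, $S\subset\{R_0\le|x|\le R_0+2/R\}$. So $n\varphi\asymp R/\lambda$ and $u_<\le R^{-d-1}$ on $S$, and $S$ has volume of order $1/R$. By \eqref{eq:steep} and Lemma~\ref{lmm:dec}.3,
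\[
u_>(y)\le u(y')\lesssim R^{-d-1}+\lambda\sum_{j:\,\Gamma_j\cap S\ne\emptyset}m_j .
\]
The sum has $O(1)$ terms, and each $j$ occurs for a set of $y$ of surface measure $O(1)$. Thus \eqref{eq:sphere} is $O(\lambda\sum_jm_j^2)+o(1)$. With \eqref{eq:u} and \eqref{eq:negl}, this proves \eqref{eq:msum}.

To prove \eqref{eq:growth}, fix a ray. By \eqref{eq:steep}, the measure $u_>(s\be)\varphi(s)s^{d-1}\diff s$ on $[R_0,\infty)$ has a nondecreasing density with respect to $e^{\nu s}\varphi(s)s^{d-1}\diff s$. So the fraction of its mass beyond $R(t)$ is at least the corresponding fraction for the latter measure. That fraction is of order
\[
e^{\nu(R(t)-R_0)}\frac{\varphi(R(t))}{\varphi(R_0)}\asymp(\lambda t)^{-(1-\kappa)}\cdot\lambda t ,
\]
because $\nu(R(t)-R_0)=(1-\kappa)\log\frac1{\lambda t}+o(1)$. Integrating over the rays in $\Gamma_j$ gives \eqref{eq:growth}.

\paragraph{Step 5: extreme observations.}
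The \emph{maximum test} rejects if $\min_ip(Y_i)\le\tau/D$. By \eqref{eq:cone}, its level is $O(\tau)$. Its Type-II error is at most $\exp(-\sum_jm_j(\tau/D))$. By \eqref{eq:growth}, we may assume that $\sum_jm_j\lesssim(D/\lambda)^\kappa$. If $d=1$, then $D=\lambda=1$, and this contradicts \eqref{eq:msum} for large $C$.

Let now $d\ge2$, so that $D\to\infty$ and $\lambda\sim\log D$. For large $C$, \eqref{eq:msum} becomes
\begin{equation}\label{eq:msq}
\lambda\sum_jm_j^2\gtrsim C(D/\lambda)^\kappa .
\end{equation}
The \emph{scan test} rejects if some $\Gamma_j\cap\mathcal O$ contains more than $\lambda^2$ observations. Under the null each count is binomial with bounded mean, so the level is $O(De^{-\lambda^2})=o(1)$. By Chebyshev's inequality, we may assume that $m_j\le2\lambda^2$ for all $j$.

The \emph{pair test} looks for two extreme observations in the same cone. Let $p_j^*$ be the minimum of $p(Y_i)$ over those $i\le n/2$ with $Y_i\in\Gamma_j$, where $\min\emptyset=\infty$. Put
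\[
t_j=\frac{\tau\,\ind\{p_j^*\le D^{-1/4}\}}{\lambda D\,(p_j^*\vee D^{-1/2})},\qquad E=\bigcup_j\big(\Gamma_j\cap\{p\le t_j\}\big).
\]
The test rejects if $Y_i\in E$ for some $i>n/2$. Every nonzero $t_j$ lies in $[\tau/D,1/\lambda]$. Under the null, \eqref{eq:cone} gives $\Prob(p_j^*\le q)\lesssim q$ for $D^{-1/2}\le q\le1$. Hence $\E t_j=O(\tau/D)$, and the level is $O(\tau)$.

Under the alternative, \eqref{eq:growth} gives $nF_\pi(E)\gtrsim\sum_j(\lambda t_j)^\kappa m_j\gtrsim Z:=\sum_jZ_j$, where
\[
Z_j=D^{-\kappa}m_j\int_{D^{-1/2}}^{D^{-1/4}}\ind\{p_j^*\le q\}\,q^{-\kappa-1}\,\diff q .
\]
For $q$ in the range of integration, $(\lambda q)^\kappa m_j\le1$. So $\Prob(p_j^*\le q)\ge1-e^{-m_j(q)/3}\gtrsim(\lambda q)^\kappa m_j$. By \eqref{eq:msq},
\[
\E Z\gtrsim(\lambda/D)^\kappa\log D\sum_jm_j^2\gtrsim C .
\]
Also $0\le Z_j\lesssim\lambda^2D^{-\kappa/2}=o(1)$. The events that two disjoint sets are hit by an i.i.d.\ sample are negatively correlated, since $(1-a-b)^k\le(1-a)^k(1-b)^k$. Therefore $\var\,Z\le\sum_j\E Z_j^2\le\E Z$, and $Z\ge\E Z/2$ except with probability $O(1/C)$. Given the first half of the sample, the pair test accepts with probability at most $e^{-nF_\pi(E)/2}$. For large $C$, its Type-II error is thus at most $\alpha/2$. \qed

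\subsection{Proof of Theorem~\ref{thm:price}: lower bound}

Given nonzero points $\mu_1,\dots,\mu_J$ and weights $w_j>0$, put $u_j(x)=w_je^{\mu_j\cdot x-|\mu_j|^2/2}$. For $S\subset\{1,\dots,J\}$ let
\[
W_S=\sum_{j\in S}w_j,\qquad\pi_S=\frac{\delta_0+\sum_{j\in S}w_j\delta_{\mu_j}}{1+W_S}.
\]
The likelihood ratio of $F_{\pi_S}$ is $(1+\sum_{j\in S}u_j)/(1+W_S)$. The triangle inequality in $L^2(\Phi)$ and the superadditivity of $\psi$ give
\begin{equation}\label{eq:Hlow}
H(F_{\pi_S},\Phi)\ge(\sqrt2-1)\Big(\sum_{j\in S}\int\psi(u_j)\,\diff\Phi\Big)^{1/2}-W_S .
\end{equation}

We choose $S$ at random, as is usual in such lower bounds \cite{IS}. The functions $u_j$ overlap, and in the last regime their second moments are too large to be useful. The next lemma handles both difficulties by splitting the null sample with a partition of unity. It uses the Poincar\'e inequality for a Poisson process $\Pi$ with intensity $\Lambda$ \cite[Theorem 18.7]{LP}: for square-integrable $f$,
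\begin{equation}\label{eq:poinc}
\var f(\Pi)\le\int\E\big(f(\Pi+\delta_x)-f(\Pi)\big)^2\Lambda(\diff x).
\end{equation}

\begin{lemma}\label{lmm:low}
Let $\gamma\in(1,2]$, $K\in(0,1]$ and $J$ depend on $n$, with $\rho:=(JK)^{1-1/\gamma}\to\infty$. Let $\chi_j\ge0$ be functions with $\sum_j\chi_j\le1$, and let $B_j$ be sets on which $\chi_j>0$ almost everywhere. Suppose that, uniformly in $j$ and $s>0$:
\begin{enumerate}
\item[(a)] $n\int\psi(u_j)\,\diff\Phi\gtrsim K$;
\item[(b)] $n\int_{B_j}\psi(su_j)\chi_j^{-1}\,\diff\Phi\lesssim Ks^\gamma$ and $n\int_{B_j}(u_j^\gamma\wedge u_j^2)\chi_j^{-1}\,\diff\Phi\lesssim1$;
\item[(c)] $n\int_{B_j^c}u_j\,\diff\Phi=o(K/\rho)$;
\item[(d)] $\sum_jw_j\le n^{-\beta}$ and $\sqrt n\sum_jw_j\to0$.
\end{enumerate}
Then for each $\alpha\in(0,1)$ there is $c>0$ with $\liminf_n\inf_T\Risk_n(T;\beta,c\rho)\ge1-\alpha$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,\frac12]$. Let $S$ contain each $j$ independently with probability $q=\tau(JK)^{-1/\gamma}$. Then $q\le\frac12$ and $Jq=\tau\rho/K\to\infty$, so $|S|\ge Jq/2$ with probability tending to one. On this event, \eqref{eq:Hlow}, (a) and (d) give $nH^2(F_{\pi_S},\Phi)\gtrsim\tau\rho$. Also $\pi_S(\{0\})\ge1-n^{-\beta}$. It therefore suffices to show that
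\begin{equation}\label{eq:goal}
\TV(\Phi^n,\E_SF_{\pi_S}^n)\le O(\sqrt\tau)+o(1),
\end{equation}
where the constant does not depend on $\tau$.

Consider a more informative experiment. Under the null we observe independent Poisson processes $\Pi_0,\dots,\Pi_J$ with intensities $\Lambda_j=2n\chi_j\Phi$, where $\chi_0=1-\sum_{j\ge1}\chi_j$. Under the alternative, for each $j\in S$, an independent Poisson process with intensity $2nu_j\Phi$ is added to $\Pi_j$. Given $S$, the superposition has intensity $2n(1+W_S)F_{\pi_S}$. It has at least $n$ points with probability tending to one, and $n$ of them chosen at random are i.i.d.\ with law $F_{\pi_S}$. The same holds under the null with $S=\emptyset$. So it is enough to prove the bound \eqref{eq:goal} for the new experiment.

By (c), the expected number of added points that fall outside their $B_j$ is $o(JqK/\rho)=o(1)$. We may therefore delete these points. The processes are independent under both hypotheses. For $j\ge1$, the likelihood ratio of $\Pi_j$ is $L=1-q+q\ell$, where
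\[
\ell=e^{-\int v\,\diff\Lambda_j}\prod_{x\in\Pi_j}(1+v(x)),\qquad v=\ind_{B_j}u_j/\chi_j .
\]
Expectations below are under the null. Since $(1+v)^\gamma-1-\gamma v\le4(v^\gamma\wedge v^2)$, the second part of (b) gives
\[
\E\ell^\gamma=\exp\int\big((1+v)^\gamma-1-\gamma v\big)\,\diff\Lambda_j\lesssim1 .
\]
Adding a point $x$ increases $L$ by $q\ell v(x)$. Since $L\ge\frac12$, we have $(\sqrt{L+y}-\sqrt L)^2\le\psi(y)$ for $y\ge0$. The first part of (b) gives $\int\psi(sv)\,\diff\Lambda_j\lesssim Ks^\gamma$ for all $s>0$. By \eqref{eq:poinc}, the squared Hellinger distance between the two laws of $\Pi_j$ is
\[
2(1-\E\sqrt L)\le2\,\var\sqrt L\le2\,\E\int\psi(q\ell v)\,\diff\Lambda_j\lesssim Kq^\gamma\,\E\ell^\gamma\lesssim Kq^\gamma .
\]
The sum over $j$ is $O(JKq^\gamma)=O(\tau)$. Squared Hellinger distance is subadditive over products and $\TV\le H$, so \eqref{eq:goal} follows.
\end{proof}

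When $\gamma=2$ and $K=1$, condition (b) follows from $n\int_{B_j}u_j^2\chi_j^{-1}\,\diff\Phi\lesssim1$. We will use the identity
\begin{equation}\label{eq:bump}
u_j(x)^2\varphi(x)=w_j^2e^{|\mu_j|^2}\varphi(x-2\mu_j).
\end{equation}
Let $\mathcal E$ be a maximal $R^{-1}$-separated set of unit vectors, so that $|\mathcal E|\asymp D$. Put $\varrho_\be(x)=R|\hat x-\be|$. For $k\ge1$, at most $O(k^{d-1})$ vectors $\be\in\mathcal E$ have $\varrho_\be(x)\le k$. Hence $\sum_{\be\in\mathcal E}(1+\varrho_\be)^{-d}\lesssim1$. Below, $c_0$ is a constant small enough to make $\sum_j\chi_j\le1$.

\paragraph{Case I: $\beta<\frac34$.}
Choose $0<\zeta_1<\zeta_2<\frac12$ with $\frac12+\zeta_1^2>\beta$. Let the $\mu_j$ be the points of $\mathbb Z^d$ with $\zeta_1R\le|\mu_j|\le\zeta_2R$, so that $J\asymp R^d$. Take
\[
w_j=n^{-1/2}e^{-|\mu_j|^2/2},\qquad\chi_j(x)=c_0e^{-|x-2\mu_j|},\qquad B_j=\reals^d,\qquad\gamma=2,\qquad K=1 .
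\]
By \eqref{eq:bump}, $nu_j^2\varphi=\varphi(\cdot-2\mu_j)$, which gives (b). On the unit ball around $2\mu_j$ we have $u_j^2\le1/(n\varphi)\le n^{-\Omega(1)}$, because $2\zeta_2<1$. This gives (a). Condition (c) is trivial, and (d) holds because $w_j\le n^{-1/2-\zeta_1^2}$. Lemma~\ref{lmm:low} applies with $\rho\asymp R^{d/2}$.

\paragraph{Case II: $\beta=\frac34$.}
Let $R_*=R(R^{-4d})\ge R$. Index the atoms by $j=(\be,s)$, where $\be\in\mathcal E$ and $s\in[1,\sqrt R]$ is a power of two. Then $J\asymp D\log R$. Take $\gamma=2$, $K=1$, $B_j=\{|x|<R_*\}$ and
\[
\mu_j=\tfrac12(R_*+s)\be,\qquad w_j=\sqrt{s/n}\;e^{s^2/4-|\mu_j|^2/2}.
\]
For $t=R_*-|x|\ge0$ and $\varrho=\varrho_\be(x)$, the identity \eqref{eq:bump} gives
\begin{equation}\label{eq:bump2}
nu_j^2\varphi=(2\pi)^{-d/2}s\exp\Big(-st-\frac{t^2}2-\frac{|x|(R_*+s)\varrho^2}{2R^2}\Big)\le s\,e^{-st-\varrho^2/32}.
\end{equation}
For the inequality, note that either $|x|\ge R/2$ or $t\ge R/2\ge\varrho/4$. Let
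\[
\chi_j=c_0(1+\varrho)^{-d}\big(st\wedge(st)^{-1}\big)^{1/2}\ \text{ on }B_j,\qquad \chi_j=0\ \text{ elsewhere}.
\]
The last factor has a bounded sum over dyadic $s$, so $c_0$ exists. Integrating \eqref{eq:bump2} against $\chi_j^{-1}$ in polar coordinates gives (b).

The set $\{1\le st\le2,\ \varrho\le1\}$ has volume of order $1/s$. On it, $nu_j^2\varphi\asymp s$ and $n\varphi\ge R^{1-4d}e^{\sqrt R/2}$, so $u_j\le1$. This gives (a).

On the sphere $|x|=R_*$, \eqref{eq:bump2} gives $nu_j\varphi\le(sR^{1-4d})^{1/2}\le R^{1-2d}$. Beyond this sphere, $u_j\varphi=w_j\varphi(\cdot-\mu_j)$ decays along rays at exponential rate at least $R/3$. Hence $n\int_{B_j^c}u_j\,\diff\Phi\lesssim R^{-d-1}$, which gives (c).

Finally, $w_j\le n^{-3/4}\sqrt s\,e^{-Rs/4+s^2/8}\le n^{-3/4}e^{-R/8}$, which gives (d). Lemma~\ref{lmm:low} applies with $\rho\asymp\sqrt{D\log R}$.

\paragraph{Case III: $\beta>\frac34$ and $d\ge2$.}
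Let $\kappa=\sqrt{1-\beta}$ and $R_0=R(1/\lambda)$ as before, but now put
\[
\nu=(1-\kappa)R+\frac{(d+1)\log R}{\kappa R},\qquad\gamma=\frac{R_0}\nu,\qquad K=\frac1\lambda .
\]
Then $1-1/\gamma=\kappa+O(R^{-2}\log R)$, so $\gamma$ converges to a point of $(1,2)$. For $\be_j\in\mathcal E$ take $\mu_j=\nu\be_j$ and $w_j=e^{-\nu R_0+\nu^2/2}$, so that $u_j(x)=e^{\nu(\be_j\cdot x-R_0)}$. Let $\chi_j=c_0(1+\varrho_{\be_j})^{-d}$ and $B_j=\{u_j\le D\}$. Here $J\asymp D$ and $\rho\asymp(D/\lambda)^\kappa$.

We claim that for every measurable $f\ge0$,
\begin{equation}\label{eq:pareto}
n\int f(u_j)\chi_j^{-1}\,\diff\Phi\lesssim K\int_0^\infty f(y)\,y^{-\gamma-1}\,\diff y .
\end{equation}
Write $x=(R_0+h)\be_j+x_\perp$ with $x_\perp\perp\be_j$. Under $\Phi$, the density of $h$, multiplied by $n$, is of order $KR\,e^{-R_0h-h^2/2}$. If $R_0+h\ge R/2$, then $\varrho_{\be_j}\le4|x_\perp|$, so the conditional mean of $\chi_j^{-1}$ given $h$ is bounded. Otherwise $h<-R/3$, and the factor $e^{-h^2/2}$ absorbs the bound $\chi_j^{-1}\lesssim R^d$. So the left side of \eqref{eq:pareto} is $O(KR)\int f(e^{\nu h})e^{-R_0h}\,\diff h$. Substituting $y=e^{\nu h}$ proves the claim.

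Taking $f(y)=\psi(sy)$ gives the first part of (b). Taking $f(y)=(y^\gamma\wedge y^2)\ind_{y\le D}$ gives the bound $O(K(1+\log D))=O(1)$, which is the second part. Taking $f(y)=y\ind_{y>D}$ gives $n\int_{B_j^c}u_j\,\diff\Phi\lesssim KD^{1-\gamma}$. This is (c), because $\rho D^{1-\gamma}\lesssim D^{-(\gamma-1)^2/\gamma}\to0$. Condition (a) holds because $n\Phi(u_j\ge1)=n\bar\Phi(R_0)\asymp K$. Finally,
\[
w_j=e^{-R_0^2/2+(R_0-\nu)^2/2}\lesssim\frac Rn\,e^{(R-\nu)^2/2}\lesssim R^{-d}n^{-\beta},
\]
which gives (d). Lemma~\ref{lmm:low} applies.

\paragraph{Case IV: $\beta>\frac34$ and $d=1$.}
Let $\pi=(1-\epsilon)\delta_0+\epsilon\delta_{2R}$. At $\epsilon=n^{-\beta}$, Lemma~\ref{lmm:H} with the set $(R,\infty)$ shows that $nH^2\to\infty$. By continuity, some $\epsilon\le n^{-\beta}$ gives $nH^2=\alpha^2$. Then $\TV(F_\pi^n,\Phi^n)\le\alpha$, so $c=\alpha^2$ works. \qed

\subsection{Proofs in Section~\ref{sec:HC}}

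\begin{lemma}\label{lmm:HC}
Let the sample be drawn from $F=F_n$, and let the null $Q=Q_n$ be continuous.
\begin{enumerate}
\item If $\Delta^\circ(F,Q)\ge5\sqrt{2(1+\delta)\log\log n}$, then the power of $T_n^{\HC}$ tends to $1$.
\item Let $c_\delta=(\sqrt{1+\delta}-1)/2$ and $0<k_n\to0$. Suppose that, uniformly over half-lines $A$ with $k_n/n\le Q(A)\le\frac12$,
\[
F(A)/Q(A)\to1\qquad\text{and}\qquad n|F(A)-Q(A)|\le c_\delta\sqrt{nQ(A)\log\log n}.
\]
Then the power tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose a half-line $A$ with $m:=n|F(A)-Q(A)|=x\sqrt{nQ(A)+1}$ and $x\ge\Delta^\circ/2$. The number of observations in $A$ has variance at most $nQ(A)+m$. By Chebyshev's inequality, it differs from $nQ(A)$ by at least $m/2$, except with probability $4/x^2+4/x=o(1)$. On that event $\HC_n\ge x/2$, which exceeds the threshold.

2. Let $[t_1,t_2]=\{t:Q(t)\wedge(1-Q(t))\ge k_n/n\}$. Its complement has $F$-measure $O(k_n/n)$, so with probability tending to one it contains no observation. The values of $t$ in the complement then contribute at most $\sqrt{2k_n}$ to $\HC_n$. On $[t_1,t_2]$ we have $F(1-F)\sim Q(1-Q)$ uniformly. By the quantile transform, $\sup_t\sqrt n|\mathbb F_n-F|/\sqrt{F(1-F)}$ is stochastically dominated by the null statistic. The triangle inequality gives $\HC_n\le(1+c_\delta+o_\Prob(1))\sqrt{2\log\log n}$, and $1+c_\delta<\sqrt{1+\delta}$.
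\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HC}]
1. The first claim is Lemma~\ref{lmm:HC}.1. For the second, let $x_n=\epsilon_n\Delta_n^\circ\to0$ and $k_n=\sqrt{x_n+1/n}$. If $nQ(A)\ge k_n$, then
\[
\Big|\frac{F(A)}{Q(A)}-1\Big|\le\frac{2x_n}{k_n}\to0,\qquad\frac{n|F(A)-Q(A)|}{\sqrt{nQ(A)}}\le\frac{2x_n}{\sqrt{k_n}}\to0 .
\]
So Lemma~\ref{lmm:HC}.2 applies.

2. Suppose that the density is monotone. By the Neyman--Pearson lemma, among the sets of a given $Q_n$-measure, half-lines have the largest and the smallest $G_n$-measure. Hence $\Delta_n=\Delta_n^\circ$.

In the convolution model we may suppose $P_n\ne\delta_0$. The likelihood ratio is then strictly convex. So among the sets of a given $\Phi$-measure, $G_n$ is maximized by a union of at most two disjoint half-lines. Hence, for every $A$,
\[
n(G_n(A)-\Phi(A))\le2\Delta_n^\circ\sqrt{n\Phi(A)+1}.
\]
For the other sign, use \eqref{eq:dec} with $\pi=P_n$. Since $u\ge0$, we have $\Phi(A)-G_n(A)\le\|r\|\sqrt{\Phi(A)}$. By Lemma~\ref{lmm:dec} and integration by parts,
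\[
\|r\|\lesssim\Big|\int\eta\,\diff(G_n-\Phi)\Big|\lesssim\sup_t|G_n(t)-\Phi(t)|\lesssim\Delta_n^\circ/\sqrt n .
\]
Thus $\Delta_n\lesssim\Delta_n^\circ$. The last assertion follows from part 1 and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HCprice}]
If $nH^2(F_\pi,\Phi)\ge C\log n\log\log n$, then Lemma~\ref{lmm:H} and Theorem~\ref{thm:HC}.2 give $\Delta^\circ(F_\pi,\Phi)\gtrsim\sqrt{C\log\log n}$. For large $C$, Lemma~\ref{lmm:HC}.1 applies to every sequence of such $\pi$. This proves the first claim.

For the second, take the positive atoms $\mu_j$ from Case I, with their $w_j$ and $u_j$. Multiply all weights by $a=\tau\sqrt{R\log\log n}$, where $\tau>0$ is small. Let $F$ be the mixture with all these atoms present, and put $u=a\sum_ju_j$ and $W=a\sum_jw_j$. Then $W\le aRn^{-1/2-\zeta_1^2}$, so the sparsity constraint holds and $\sqrt nW\to0$. As in Case I, $n\int\psi(au_j)\,\diff\Phi\gtrsim a^2$. By \eqref{eq:Hlow},
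\[
nH^2(F,\Phi)\gtrsim a^2R\asymp\tau^2\log n\log\log n .
\]

We check the conditions of Lemma~\ref{lmm:HC}.2 with $k_n=n\bar\Phi(R)\to0$. For every $A$,
\[
|F(A)-\Phi(A)|\le\int_Au\,\diff\Phi+W\Phi(A).
\]
The second term is negligible in both conditions. On $(-\infty,0]$ we have $u\le W$, which settles the left half-lines. Let $A=(t,\infty)$ with $0\le t\le R$. Since $u$ is increasing,
\[
\frac{\int_Au\,\diff\Phi}{\bar\Phi(t)}\le\frac{a\sum_jw_j\bar\Phi(R-\mu_j)}{\bar\Phi(R)}\lesssim aR\sum_je^{-(R/2-\mu_j)^2}\to0 .
\]
This is the first condition. If $t\le\zeta_1R$, then $\int_Au\,\diff\Phi\le W=o(\sqrt{\bar\Phi(t)/n})$. If $t>\zeta_1R$, we use the bound $u\sqrt\varphi\lesssim a/\sqrt n$, which follows from \eqref{eq:bump}. It gives
\[
\int_Au\,\diff\Phi\lesssim\frac a{\sqrt n}\,\frac{\sqrt{\varphi(t)}}t\lesssim a\sqrt{\frac{\bar\Phi(t)}{nR}}=\tau\sqrt{\frac{\bar\Phi(t)\log\log n}n}.
\]
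So the second condition holds for small $\tau$, and the power against $F$ tends to $0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lmm:H}}\label{app}

For a set $A$, let $k=nQ(A)$ and $n|F(A)-Q(A)|=x\sqrt{k+1}$. By the data processing inequality,
\[
nH^2\ge n\big(\sqrt{F(A)}-\sqrt{Q(A)}\big)^2\ge\frac{x^2(k+1)}{4k+2x\sqrt{k+1}}\ge\frac{x^2}{4+2x}.
\]
Taking the supremum over $A$ gives the lower bound.

For the upper bound we may suppose $\Delta>0$. Let $N$ be a $Q$-null set that carries the singular part of $F$, and let $1+h$ be the density of the absolutely continuous part. Then
\[
H^2\le F(N)+\int\psi(|h|)\,\diff Q .
\]
Fix a sign, and put $A_t=\{\pm h>t\}\setminus N$, $k(t)=nQ(A_t)$ and $t_0=\sqrt2\Delta$. The definition of $\Delta$ gives $tk(t)\le\Delta\sqrt{k(t)+1}$, so $k(t)\le1\vee(t_0/t)^2$. In particular $k(t_0)\le1$. By the definition of $\Delta$ again, the set $A_{t_0}$, together with $N$ when the sign is positive, contributes at most $\sqrt2\Delta$ to the bound on $nH^2$. The set $\{0<\pm h\le t_0\}$ contributes at most
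\[
\int_0^{t_0}2t\,k(t)\,\diff t\le\int_0^{t_0}2t\Big(n\wedge\frac{t_0^2}{t^2}\Big)\diff t=2\Delta^2(1+\log n).
\]
Adding the contributions of the two signs completes the proof. \qed

\end{document}
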